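\documentclass[aps,pra,letterpaper,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{exmp}{Example}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\Lad}{\mathbf{Lad}}
\newcommand{\Kar}{\mathbf{Kar}}
\newcommand{\BPR}{\mathbf{BPR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ltr}{\operatorname{ltr}}
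\newcommand{\rtr}{\operatorname{rtr}}

\begin{document}

\title{Ladders, balanced functors and a short computation of the Brauer-Picard ring for $\Vect(\Zp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barter, Bridgeman and Jones described the relative tensor product of module categories by ladder string diagrams, and used this description to compute the Brauer-Picard ring of $\Vect(\Zp)$. We give short proofs of both results. The ladder description is read off from the definitions, for an arbitrary fusion category, and semi-simplicity is proved by averaging. The multiplication table then follows by associativity from one computation in the group algebra of $\Zp$ and one count of simple objects.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Domain walls enlarge the set of operations available in a topological quantum code, and to use them one must know what happens when two walls are pushed together. For the phases built from fusion categories, a wall is a bimodule category~\cite{KK}, and adjacent walls $\cM$ and $\cN$ fuse to the relative tensor product $\cM\otimes_\cB\cN$~\cite{ENO10}. Under this product, the bimodules from a fusion category $\cC$ to itself span the Brauer-Picard ring $\BPR(\cC)$.

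Barter, Bridgeman and Jones~\cite{BBJ} give two results on this product. Their Proposition~10 describes it by the ladder string diagrams of Morrison and Walker~\cite{MW}. Their Table~II is the multiplication table of $\BPR(\Vect(\Zp))$ for $p$ prime. We reprove both, guided by two questions:
\begin{question}\label{Q1}
Can the ladder description be obtained directly from the definitions?
\end{question}
\begin{question}\label{Q2}
How little ladder computation is needed to determine $\BPR(\Vect(\Zp))$?
\end{question}

Earlier proofs of the ladder description pass through an auxiliary construction. Ref.~\cite{BBJ} quotes the realization of $\cM\otimes_\cB\cN$ as modules over a canonical algebra~\cite{ENO10,Schaumann}, applies Morita's theorem to the free modules, and compares their morphisms with ladders. Kirillov and Tham~\cite{KT} treat pivotal $\cB$ by building an induction functor, its half-braiding and two adjunctions. The work closest to ours is that of Ara\'ujo, Guu and Hudson~\cite{AGH}. They check a universal property for ladders, and then rely on the existence and separability theorems of Refs.~\cite{DSS,DSS2} to see that the Karoubi envelope is abelian. Our answer to Question~\ref{Q1} uses none of these constructions or theorems, and assumes no pivotal structure.

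Several of our ingredients are known. Proposition~\ref{prop:balanced} goes back to Tambara~\cite{Tambara}, and appears with essentially the same proof as Proposition~2.14 of Ref.~\cite{AGH}. Proposition~\ref{prop:average} is Maschke's argument combined with the usual handle slide, as used for centers in Refs.~\cite{Mueger,KT}. Proposition~\ref{prop:cover} is due to Etingof, Nikshych and Ostrik~\cite{ENO05}, with diagrammatic treatments in Refs.~\cite{HH,Bartlett}. We include a short proof of it, modelled on the standard solutions of Longo and Roberts~\cite{LR}, so that no part of the semi-simplicity argument is left to a citation.

The table can be extracted from the general formula for abelian groups in Ref.~\cite{ENO10}, as is done for $p=2$ in Ref.~\cite{CZW}. There are also derivations in gauge theory~\cite{RSS,CCH}, and Ref.~\cite{CCH} uses associativity to fuse factorized walls. Ref.~\cite{BBJ} proceeds entry by entry, finding simple objects, actions and an associator, and writes out five of the thirty-six entries. Our answer to Question~\ref{Q2} is that one of those five, $F_q\otimes F_r$, does almost all of the work once $q$ and $r$ are allowed to vanish. Only one further product is needed, and no nontrivial associator of a product has to be identified.

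Section~\ref{S:prelim} contains the definitions and the proof of the ladder description. In Section~\ref{S:Zp} we derive the table. Section~\ref{S:phase} gives the physical meaning of the derivation, and Section~\ref{S:conc} concludes.

\section{Preliminaries}\label{S:prelim}

Categories and functors are $\mathbb{C}$-linear, and $\Vect$ is the category of finite-dimensional vector spaces. Fix a fusion category $\cB$, a set $\Lambda$ of representatives of its simple objects, and module categories $\cM\curvearrowleft\cB\curvearrowright\cN$. Module categories are semi-simple with finitely many simple objects.\footnote{Any semi-simple module category is a direct sum of finite ones. Everything below is additive in $\cM$ and $\cN$, provided that representations are taken to have finite total dimension over the pairs of simple objects.} We write tensor products and actions by juxtaposition and composition by $\circ$, and an object also stands for its identity morphism. Associators are suppressed in this section. The duality maps are $\ev_b:b^*b\to1$ and $\coev_b:1\to bb^*$.

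\begin{definition}\label{def:balanced}
A \emph{balanced functor} is a bilinear functor $V:\cM\times\cN\to\cE$ with isomorphisms $\beta_{m,b,n}:V(mb,n)\to V(m,bn)$, natural in $m,b,n$, such that
\begin{align}\label{eq:balanced}
\beta_{m,1,n}=\id,\qquad \beta_{m,bc,n}=\beta_{m,b,cn}\circ\beta_{mb,c,n}.
\end{align}
A natural transformation between balanced functors is \emph{balanced} if it commutes with $\beta$.
\end{definition}

\begin{definition}\label{def:product}
Let $\cB$ act on the Deligne product $\cM\boxtimes\cN$ by $b(x\boxtimes y)=x\boxtimes by$ and $(x\boxtimes y)b=xb\boxtimes y$. An object of the \emph{relative tensor product} $\cM\otimes_\cB\cN$ is an object $Y\in\cM\boxtimes\cN$ with isomorphisms $\gamma_b:bY\to Yb$, natural in $b$, such that
\begin{align}\label{eq:gamma}
\gamma_1=\id,\qquad \gamma_{bc}=(\gamma_b\,c)\circ(b\,\gamma_c).
\end{align}
The morphisms are those of $\cM\boxtimes\cN$ that commute with $\gamma$.
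\end{definition}

This is the definition used in Ref.~\cite{BBJ}. Refs.~\cite{ENO10,DSS} use a \emph{universal property} instead: the product is an abelian category receiving a balanced functor, composition with which identifies right exact functors into any abelian category $\cE$ with balanced functors into $\cE$. When $\cM$ and $\cN$ are bimodules, this property induces the bimodule structure on their product. We treat both definitions and do not assume that they agree.

\begin{definition}\label{def:ladder}
The \emph{ladder category} $\Lad=\Lad_\cB(\cM,\cN)$ has the pairs $(m,n)$ as objects. Morphisms $(m,n)\to(x,y)$ are spanned by the ladders
\begin{align}
[u,v]_b=
\begin{tikzpicture}[baseline=-2pt,every node/.style={font=\footnotesize}]
\draw (-.6,-.5) node[below]{$m$} -- (-.6,.5) node[above]{$x$};
\draw (.6,-.5) node[below]{$n$} -- (.6,.5) node[above]{$y$};
\draw (-.6,-.25) node[left]{$u$} -- (.6,.25) node[right]{$v$};
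\node[below] at (0,0) {$b$};
\end{tikzpicture},
\qquad b\in\cB,\quad u:m\to xb,\quad v:bn\to y.
\end{align}
These are bilinear in $u$ and $v$, and the only other relation slides a morphism $h:b\to c$ along the rung:
\begin{align}\label{eq:slide}
[xh\circ u,\,v]_c=[u,\,v\circ hn]_b\qquad(u:m\to xb,\ \ v:cn\to y).
\end{align}
Ladders compose by stacking:
\begin{align}\label{eq:stack}
[u',v']_c\circ[u,v]_b=[u'b\circ u,\ v'\circ cv]_{cb}.
\end{align}
The \emph{Karoubi envelope} $\Kar(\Lad)$ is obtained by adjoining finite direct sums and images of idempotents.
\end{definition}

Splitting the rung into simple objects identifies the morphism space with $\bigoplus_{b\in\Lambda}\cM(m,xb)\otimes\cN(bn,y)$, and Eqn.~\ref{eq:stack} with the composition of Ref.~\cite{BBJ}. There $m$ and $n$ are required to be simple. Every pair is a direct sum of such pairs, so this affects neither the representations nor the Karoubi envelope.

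\begin{theorem}\label{thm:ladder}
For every fusion category $\cB$ and all module categories $\cM\curvearrowleft\cB\curvearrowright\cN$, the following hold.
\begin{enumerate}
\item[(a)] $\cM\otimes_\cB\cN$ is equivalent to the category $[\Lad^\op,\Vect]$ of representations of $\Lad^\op$.
\item[(b)] This category is semi-simple, and $\cM\otimes_\cB\cN\cong\Kar(\Lad)$.
\item[(c)] $\Kar(\Lad)$ has the universal property. For bimodules $\cA\curvearrowright\cM\curvearrowleft\cB\curvearrowright\cN\curvearrowleft\cC$, the induced actions of $a\in\cA$ and $c\in\cC$ are given by $a[u,v]_b\,c=[au,vc]_b$.
\end{enumerate}
\end{theorem}

Part (a) needs only the next proposition. The two that follow it establish semi-simplicity, which is not proved in Ref.~\cite{BBJ}.

\begin{proposition}\label{prop:balanced}
For any $\cE$, restriction to the ladders $[u,v]_1$ identifies functors $\Lad\to\cE$ with balanced functors $\cM\times\cN\to\cE$, and natural transformations with balanced ones.
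\end{proposition}

\begin{proof}
Let $\rho_{m,b,n}=[mb,bn]_b:(mb,n)\to(m,bn)$ be the bare rung. By Eqns.~\ref{eq:slide} and~\ref{eq:stack} it is natural and satisfies Eqn.~\ref{eq:balanced}. The zigzag identities show that $[m\,\coev_b,\ \ev_b\,n]_{b^*}$ is its inverse. So a functor $V$ on $\Lad$ restricts to a balanced functor, with $\beta=V(\rho)$.

Every ladder factors as $[u,v]_b=[x,v]_1\circ\rho_{x,b,n}\circ[u,n]_1$. This proves the claim about transformations. It also shows that the only possible extension of a balanced functor $V$ is
\begin{align}
V([u,v]_b)=V(x,v)\circ\beta_{x,b,n}\circ V(u,n).
\end{align}
This formula respects Eqn.~\ref{eq:slide} because $\beta$ is natural in $b$. For $u':x\to x'c$, naturality in the other two variables gives
\begin{align}
\beta_{x',c,y}\circ V(u',v)\circ\beta_{x,b,n}=V(x',cv)\circ\beta_{x',c,bn}\circ\beta_{x'c,b,n}\circ V(u'b,n).
\end{align}
By Eqn.~\ref{eq:balanced}, the formula therefore respects Eqn.~\ref{eq:stack} and identities.
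\end{proof}

An isomorphism $\phi:a\to a^{**}$ provides a second pair of duality maps, $\ev'_a=\ev_{a^*}\circ\phi a^*:aa^*\to1$ and $\coev'_a=a^*\phi^{-1}\circ\coev_{a^*}:1\to a^*a$. We write $\rtr_a$ for the partial trace that closes a rightmost strand $a$ using $\coev_a$ and $\ev'_a$. Likewise $\ltr_a$ closes a leftmost strand $a$ using $\coev'_a$ and $\ev_a$. A fusion category is \emph{spherical} if it has a natural monoidal choice of $\phi$ for which the two traces of every endomorphism agree. Their common value is then written $\operatorname{tr}$, and $d_a=\operatorname{tr}(\id_a)=d_{a^*}$. We write $D$ for the sum of $d_b^2$ over the simple objects.

\begin{proposition}\label{prop:cover}
There is a spherical fusion category $\tilde\cB$ with $D\neq0$ and a tensor functor $\tilde\cB\to\cB$ that is surjective on objects.
\end{proposition}

\begin{proof}
Consider all pairs $(a,\phi)$ as above, with the morphisms $g$ that satisfy $g^{**}\circ\phi=\phi'\circ g$. They form a pivotal category, with tensor product $(aa',\phi\phi')$, duals $(a^*,(\phi^*)^{-1})$ and pivotal structure $\phi$. Let $\tilde\cB$ be the full subcategory of pairs for which $\ltr_a=\rtr_a$ on the whole of $\cB(a,a)$. It is closed under duals, since $h\mapsto h^*$ exchanges the two traces. It is closed under tensor products, since for $h\in\cB(ac,ac)$ we have
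\begin{align}
\rtr_a\rtr_c h=\ltr_a\rtr_c h=\rtr_c\ltr_a h=\ltr_c\ltr_a h.
\end{align}

For $b\in\Lambda$, the unit occurs exactly once in $bb^*$ and exactly once in $b^*b$. Hence $\cB(b,b^{**})\cong\cB(bb^*,1)$ is spanned by an isomorphism $\phi_b$, and both traces of $\id_b$ are nonzero. Rescaling $\phi_b$ multiplies them by reciprocal factors, so we may assume that both equal some $d_b\neq0$. An arbitrary pair has the form $a=\bigoplus_b H_b\otimes b$ and $\phi=\bigoplus_b S_b\otimes\phi_b$, with $S_b\in GL(H_b)$. The two traces of $h=\bigoplus_b h_b\otimes\id_b$ are
\begin{align}
\sum_b d_b\operatorname{Tr}(S_bh_b)\qquad\text{and}\qquad\sum_b d_b\operatorname{Tr}(S_b^{-1}h_b).
\end{align}
So the pair lies in $\tilde\cB$ exactly when every $S_b^2=1$, that is, when it is a direct sum of pairs $(b,\pm\phi_b)$. Thus $\tilde\cB$ is a spherical fusion category, and forgetting $\phi$ is surjective on objects.

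Finally, let $N_a$ be the fusion matrix of a simple object $a\in\tilde\cB$. The vector of dimensions is an eigenvector of both $N_a$ and $N_a^T=N_{a^*}$, with eigenvalue $d_a=d_{a^*}$. So $2d_a$ is an eigenvalue of the real symmetric matrix $N_a+N_a^T$. Every $d_a$ is therefore real, and $D\geq1$.
\end{proof}

\begin{proposition}\label{prop:average}
Let $V,W:\cM\times\cN\to\Vect$ be balanced functors. Every surjective balanced transformation $g:W\to V$ has a balanced section.
\end{proposition}

\begin{proof}
Restricting the actions along $\tilde\cB\to\cB$ does not change which transformations between $V$ and $W$ are balanced. We may therefore assume that $\cB$ is spherical with $D\neq0$. Choosing a linear section at each pair of simple objects gives a natural transformation $f:V\to W$ with $g\circ f=\id$. We average it.

For given $m$ and $n$, abbreviate $V(m,an)$ to $V(a)$, and similarly for $W$. Put
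\begin{align}
f_{a|c}=\beta_{m,a,cn}\circ f_{ma,cn}\circ\beta_{m,a,cn}^{-1}:V(ac)\to W(ac),
\end{align}
which is natural in $a$ and in $c$. Define a natural transformation $\bar f:V\to W$ by
\begin{align}
\bar f_{m,n}=\frac1D\sum_{b\in\Lambda}d_b\,W(\ev'_b)\circ f_{b|b^*}\circ V(\coev_b).
\end{align}
Since $g$ is balanced and $\ev'_b\circ\coev_b=d_b$, we have $g\circ\bar f=\id$. It remains to show that $\bar f$ is balanced, which means that $\bar f_{a|1}=\bar f_{1|a}$ for all $a$. By Eqn.~\ref{eq:balanced},
\begin{align}
D\bar f_{a|1}&=\sum_{b\in\Lambda} d_b\,W(a\,\ev'_b)\circ f_{ab|b^*}\circ V(a\,\coev_b),\label{eq:left}\\
D\bar f_{1|a}&=\sum_{c\in\Lambda} d_c\,W(\ev'_c\,a)\circ f_{c|c^*a}\circ V(\coev_c\,a).\label{eq:right}
\end{align}
For any object $z$ we have $\id_z=\sum_{c\in\Lambda}d_c\sum_j\iota_j\circ\pi_j$, where $\pi_j:z\to c$ and $\iota_j:c\to z$ are bases with $\operatorname{tr}(\iota_i\circ\pi_j)=\delta_{ij}$. Use this to split $ab$ into the simple objects $c$ in Eqn.~\ref{eq:left}, and to split $c^*a$ into the simple objects $b^*$ in Eqn.~\ref{eq:right}. By naturality, both expressions take the form
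\begin{align}\label{eq:common}
\sum_{b,c\in\Lambda}d_bd_c\sum_j W(t_j)\circ f_{c|b^*}\circ V(s_j),\qquad s_j:a\to cb^*,\quad t_j:cb^*\to a,
\end{align}
where, respectively,
\begin{align}
s_j&=\pi_jb^*\circ a\,\coev_b, & t_j&=a\,\ev'_b\circ\iota_jb^*,\\
s_j&=c\,\pi_j\circ\coev_c\,a, & t_j&=\ev'_c\,a\circ c\,\iota_j.
\end{align}
In each case the $s_j$ and the $t_j$ are bases, by duality. Moreover $t_i\circ s_j$ is a partial trace of $\iota_i\circ\pi_j$, so $\operatorname{tr}(t_i\circ s_j)=\delta_{ij}$. The tensor $\sum_j s_j\otimes t_j$ is the same for all pairs of dual bases, so Eqn.~\ref{eq:common} has the same value in the two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
(a) Apply Proposition~\ref{prop:balanced} with $\cE=\Vect^\op$. A representation of $\Lad^\op$ is then a bilinear functor $V:\cM^\op\times\cN^\op\to\Vect$ with natural isomorphisms $V(m,bn)\to V(mb,n)$ that satisfy Eqn.~\ref{eq:balanced} with the arrows reversed.

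A bilinear functor amounts to one vector space for each pair of simple objects, and so does an object of $\cM\boxtimes\cN$. Hence there is an equivalence $Y\mapsto V_Y$ from $\cM\boxtimes\cN$ to the category of these bilinear functors, given by
\begin{align}\label{eq:yoneda}
V_{x\boxtimes y}(m,n)=\cM(m,x)\otimes\cN(y,n)^\vee,
\end{align}
where $\vee$ is the linear dual. The adjunctions $\cN(y,bn)\cong\cN(b^*y,n)$ and $\cM(mb,x)\cong\cM(m,xb^*)$ give
\begin{align}
V_Y(m,bn)\cong V_{b^*Y}(m,n),\qquad V_Y(mb,n)\cong V_{Yb^*}(m,n).
\end{align}
These identifications are natural in every variable and compatible with $(bc)^*=c^*b^*$. They commute with each other, since they involve different tensor factors. So natural isomorphisms $V_Y(m,bn)\to V_Y(mb,n)$ are the same as natural isomorphisms $\gamma_{b^*}:b^*Y\to Yb^*$. The composite $V_Y(m,bcn)\to V_Y(mb,cn)\to V_Y(mbc,n)$ corresponds to $c^*b^*Y\to c^*Yb^*\to Yc^*b^*$, so Eqn.~\ref{eq:balanced} becomes Eqn.~\ref{eq:gamma}. Balanced transformations correspond to morphisms that commute with $\gamma$. Since $b\mapsto b^*$ is an anti-equivalence of $\cB$, we have arrived at Definition~\ref{def:product}.

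(b) The ladders between pairs of simple objects span a finite-dimensional algebra. Its left modules are the functors $\Lad\to\Vect$, and its right modules are the representations of $\Lad^\op$. By Propositions~\ref{prop:balanced} and~\ref{prop:average}, every surjection of left modules splits, so the algebra is semi-simple. Every right module is then a summand of a finite sum of representable functors. Hence the fully faithful Yoneda functor $\Kar(\Lad)\to[\Lad^\op,\Vect]$ is an equivalence.

(c) By (b), $\Kar(\Lad)$ is abelian and every functor from it to an abelian category $\cE$ is exact. Such functors are equivalent to functors $\Lad\to\cE$, because $\cE$ has direct sums and images of idempotents. Proposition~\ref{prop:balanced} now gives the universal property. The balanced functor $\cM\times\cN\to\Lad$ intertwines the actions of $\cA$ and $\cC$ with the stated actions on ladders, so these are the induced actions.
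\end{proof}

The linear dual in Eqn.~\ref{eq:yoneda} is what lets part (a) work without a pivotal structure. With $\cN(n,y)$ in its place, one obtains isomorphisms $bY\to Yb^{**}$, as in the twisted centers of Ref.~\cite{FSS}. As in Ref.~\cite{BBJ}, the equivalences in (a) and (b) are equivalences of linear categories, and the bimodule structure on the product is the one in (c).

\section{Computing the Brauer-Picard ring of $\Vect(\Zp)$}\label{S:Zp}

Let $p$ be prime and $\zeta=e^{2\pi i/p}$. The basis of the ring comes from Ostrik's classification~\cite{Ostrik}, which for a finite abelian group $G$ reads as follows. Indecomposable $\Vect(G)$-module categories correspond, up to equivalence, to pairs consisting of a subgroup $H\subseteq G$ and a class in $H^2(H,\mathbb{C}^\times)$. The simple objects form a single $G$-orbit with stabilizer $H$.

For bimodules over $\Vect(\Zp)$ we have $G=(\Zp)^2$, where $(g,h)$ acts by $x\mapsto gxh$. A proper subgroup is cyclic and has trivial $H^2$, so it determines the bimodule. The whole group gives $p$ bimodules. Table~\ref{tab:data} lists them all, with the labels of Ref.~\cite{BBJ}.

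\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Bimodule & $T$ & $L$ & $R$ & $X_k$ $(k\neq0)$ & $F_q$ $(q\in\Zp)$\\
\hline
Stabilizer & $\{(0,0)\}$ & $\langle(1,0)\rangle$ & $\langle(0,1)\rangle$ & $\langle(-k,1)\rangle$ & $(\Zp)^2$\\
\hline
\end{tabular}
\caption{The indecomposable bimodules over $\Vect(\Zp)$.}\label{tab:data}
\end{table}

We need explicit models only for $F_q$ and $R$. The bimodule $F_q$ has one simple object $*$. Its actions and one-sided associators are trivial, and its middle associator $g(*h)\to(g*)h$ is the scalar $\zeta^{qgh}$. The bimodule $R$ is the regular left module, with trivial right action and trivial associators.

We write the product of equivalence classes of bimodules by juxtaposition. It is associative and distributes over direct sums, and its unit is the regular bimodule $X_1$~\cite{ENO10}.

\begin{theorem}\label{thm:table}
The multiplication in $\BPR(\Vect(\Zp))$ is given by Table~\ref{tab:mult}.
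\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c||cccc|cc|}
\hline
 & $T$ & $L$ & $R$ & $F_0$ & $X_l$ & $F_r$\\
\hline\hline
$T$ & $pT$ & $T$ & $pR$ & $R$ & $T$ & $R$\\
$L$ & $pL$ & $L$ & $pF_0$ & $F_0$ & $L$ & $F_0$\\
$R$ & $T$ & $pT$ & $R$ & $pR$ & $R$ & $T$\\
$F_0$ & $L$ & $pL$ & $F_0$ & $pF_0$ & $F_0$ & $L$\\
\hline
$X_k$ & $T$ & $L$ & $R$ & $F_0$ & $X_{kl}$ & $F_{r/k}$\\
$F_q$ & $L$ & $T$ & $F_0$ & $R$ & $F_{ql}$ & $X_{r/q}$\\
\hline
\end{tabular}
\caption{Products in $\BPR(\Vect(\Zp))$, with the row as the left factor. The labels $k,l,q,r$ are nonzero modulo $p$.}\label{tab:mult}
\end{table}

The proof uses two applications of Theorem~\ref{thm:ladder}. For $q,r\neq0$, the first is Example~III.4 of Ref.~\cite{BBJ}.

\begin{exmp}[$F_qF_r$ for all $q,r\in\Zp$]\label{ex:FF}
The only pair of simple objects is $(*,*)$. Its endomorphisms are spanned by the rungs $\rho_b$, with $\rho_b\circ\rho_c=\rho_{b+c}$. The simple objects of the Karoubi envelope are therefore the $p$ idempotents $e_s=\frac1p\sum_b\zeta^{sb}\rho_b$. Acting on $\rho_b$ by $g$ on the left and by $h$ on the right inserts the associators $g(*b)\to(g*)b$ of $F_q$ and $b(*h)\to(b*)h$ of $F_r$. Thus
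\begin{align}\label{eq:shift}
g\,\rho_b\,h=\zeta^{(qg+rh)b}\rho_b,\qquad\text{and so}\qquad g\,e_s\,h=e_{s+qg+rh}.
\end{align}
If $(q,r)\neq(0,0)$, this action is transitive and its stabilizer is the line $qg+rh=0$. Table~\ref{tab:data} then gives
\begin{align}\label{eq:three}
F_qF_r=X_{r/q},\qquad F_qF_0=R,\qquad F_0F_r=L\qquad(q,r\neq0).
\end{align}
If $q=r=0$, both actions on the ladder category are by identity functors with identity associators. Each $e_s$ then spans a copy of $F_0$, so $F_0F_0=pF_0$.
\end{exmp}

\begin{exmp}[$F_0R$]\label{ex:FR}
The morphisms $(*,a)\to(*,a')$ are the multiples of the invertible rung labelled $a'-a$, so the Karoubi envelope has one simple object. Again both actions are by identity functors with identity associators, so $F_0R=F_0$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Let $k,l,q,r$ be nonzero. Eqn.~\ref{eq:three} gives $F_q^2=1$, and with it the rest of the lower right block:
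\begin{align}
F_qX_l=F_qF_qF_{ql}=F_{ql},\qquad X_kF_r=F_{r/k}F_rF_r=F_{r/k},\qquad X_kX_l=F_1F_kF_kF_{kl}=X_{kl}.
\end{align}

Left multiplication by $F_q$ is an involution that preserves direct sums, so it permutes the indecomposable bimodules. It exchanges the $X_l$ with the $F_r$, and $F_0$ with $R$, so it preserves the remaining set $\{L,T\}$. Now $F_qL=F_qF_0F_1=RF_1$ differs from $L=F_0F_1$, because $F_1$ is invertible. Hence $F_qL=T$.

It follows that, for $i,j\in\mathbb{Z}/2\mathbb{Z}$, the product $E_{ij}=F_q^{\,i}F_0F_r^{\,j}$ does not depend on $q$ or $r$:
\begin{align}
E_{00}=F_0,\qquad E_{10}=R,\qquad E_{01}=L,\qquad E_{11}=T.
\end{align}
Therefore $F_qE_{ij}=E_{i+1,j}$ and $E_{ij}F_r=E_{i,j+1}$, and $X_k=F_1F_k$ fixes $E_{ij}$ from either side. These are the two off-diagonal blocks. Finally, $F_0F_0=pF_0$ and $F_0F_1F_0=F_0R=F_0$, so
\begin{align}\label{eq:EE}
E_{ij}E_{i'j'}=F_1^{\,i}\bigl(F_0F_1^{\,j+i'}F_0\bigr)F_1^{\,j'}=
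\begin{cases}
pE_{ij'}&\text{if }j=i',\\
E_{ij'}&\text{if }j\neq i'.
\end{cases}
\end{align}
This is the upper left block.
\end{proof}

\section{The topological phase $\Vect(\Zp)$}\label{S:phase}

The derivation has a simple reading in the physical dictionary of Ref.~\cite{BBJ}, although the proof does not depend on it. The wall $F_0$ cuts the lattice and leaves a smooth boundary on each side. The walls $F_q$ with $q\neq0$ exchange electric and magnetic particles, and so exchange smooth and rough boundaries. The indices of $E_{ij}$ record the two boundaries of a cut, with $0$ for smooth and $1$ for rough. The coefficient in Eqn.~\ref{eq:EE} counts the ground states of the strip trapped between two cuts. Every indecomposable wall is a product of at most three walls $F_q$ with $q\in\Zp$, which is why Eqn.~\ref{eq:shift} controls so much of the table.

\section{Conclusions}\label{S:conc}

A ladder is a bare rung composed with two rungless ladders, so a representation of the ladder category is a balanced functor. By Eqn.~\ref{eq:yoneda}, it is then an object of the relative tensor product. Averaging shows that the Karoubi envelope contains every such object. For $\Vect(\Zp)$, the shift $s\mapsto s+qg+rh$ and the identity $F_0R=F_0$ determine all products. Beyond the elementary calculus of duals, the only results quoted are the classification that names the basis of the Brauer-Picard ring and the fact that the product makes it a ring.

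\end{document}
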